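\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sd}{\slashed{d}}

\begin{document}
\title[Singular points]{Singular points of the self-dual moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the space of self-dual metrics on a closed simply connected four-manifold need not be smooth. For every $n\geq 9$ there is a manifold homeomorphic to $n\CP^2\#\overline{\CP}{}^2$ on which this space has infinitely many inequivalent singular points. The associated twistor spaces have obstructed deformations. The singularities come from traceless Codazzi tensors on a fibered hyperbolic $3$-manifold, and a spectral flow computation shows that they survive an orbifold gluing.
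\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(M^4,g)$ be a closed oriented Riemannian four-manifold. The Hodge star splits the two-forms as $\Lambda^2=\Lambda^2_+\oplus\Lambda^2_-$, and the Weyl tensor splits accordingly as $W=W^++W^-$. The metric is \emph{self-dual} if $W^-=0$. This conformally invariant condition makes the twistor space of $g$ a complex threefold \cite{AHS}. Its linearization fits into the elliptic complex
\begin{align}\label{complex}
\Gamma(TM)\overset{\K}{\longrightarrow}\Gamma(S^2_0(T^*M))\overset{\D}{\longrightarrow}\Gamma(S^2_0(\Lambda^2_-)),
\end{align}
where $\K$ is the conformal Killing operator and $\D=(W^-)'_g$. We denote the cohomology groups by $H^0,H^1,H^2$, so that $H^2=\ker\D^*$. Up to diffeomorphisms and conformal changes, the self-dual metrics near $g$ are parametrized by the zeros of a real-analytic \emph{Kuranishi map} $\Phi$ from a neighborhood of $0\in H^1$ to $H^2$ \cite{KK}.

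\begin{definition}
Let $\M$ be the set of self-dual metrics on $M$ of Sobolev class $W^{10,2}$. A smooth self-dual metric $g$ is a \emph{regular point} if, near $g$, the set $\M$ is a $C^1$ submanifold of the Hilbert space of symmetric $2$-tensors. Otherwise $g$ is a \emph{singular point}.
\end{definition}

No quotient is taken here, so symmetries alone do not make a point singular. If $H^2=0$, then $g$ is regular by the implicit function theorem.

Many simply connected self-dual manifolds are known, through explicit constructions \cite{Poon,LeBrun} and through gluing \cite{DF,Floer,Taubes92,LS,KS}. The gluing theory is built largely on vanishing theorems for $H^2$. Singer conjectured that $H^2=0$ whenever the Yamabe constant is positive; see Gover--Gursky \cite{GoverGursky} for a partial result. The Ricci-flat metrics on the K3 surface have $H^2\neq0$, but they are still regular points. Singular deformation spaces do occur for locally conformally flat manifolds, by work of Johnson--Millson \cite{JM}, but the only closed simply connected manifold of that kind is the sphere. As far as we know, it has remained open whether a simply connected manifold can have singular points. We show that it can.

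\subsection{Simply connected manifolds}

\begin{theorem}\label{main}
For every $n\geq9$ there is a closed smooth four-manifold $M$, homeomorphic to $n\CP^2\#\overline{\CP}{}^2$, with self-dual metrics $g_1,g_2,\dots$ such that every $g_j$ is a singular point. The Yamabe constants of the $g_j$ tend to $-\infty$, so infinitely many of them are conformally inequivalent.
\end{theorem}

\begin{corollary}\label{cor}
Each $g_j$ has an infinitesimal deformation $v\in H^1$ which is not tangent to any smooth curve of self-dual metrics. The twistor space of $g_j$ is a simply connected compact complex threefold whose Kuranishi space is singular.
\end{corollary}

\begin{remark}
The expected dimension of the moduli space is $\frac12(29\tau-15\chi)=7n-37>0$, so the index does not force $H^2$ to be nonzero. In fact, each $g_j$ can be deformed to self-dual metrics with $H^2=0$; see Remark \ref{unob}.
\end{remark}

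\subsection{Hyperbolic cross-section}

The starting point is the analysis by Ache and Viaclovsky \cite{AV} of \eqref{complex} on a cylinder $\R\times Y^3$ of constant cross-sectional curvature. They separate variables using a first order operator $\sd$ on $Y$. For hyperbolic $Y$ they find that a traceless Codazzi tensor $B$ gives cokernel elements $\cos(t)B$ and $\sin(t)B$. These are periodic, so on $S^1\times Y$ they appear only when the length of the circle lies in $2\pi\Z$. We use this resonance in the following form.

\begin{theorem}\label{orb}
There is a closed hyperbolic $3$-manifold $Y$ and an orbifold $X=(S^1\times Y)/\Z_2$, with eight singular points and simply connected underlying space, which carries a family of locally conformally flat metrics $g_{\ell,\theta}$, $\ell>1$, $\theta\in\R$. These are invariant under an action of $G=\Z/25$, and satisfy the following.
\begin{enumerate}
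\item[(a)] $H^2=0$ unless $\ell\in2\pi\Z$.
\item[(b)] $H^2$ never contains a nonzero $G$-invariant element.
\item[(c)] For each $\ell\in2\pi\Z$ there is a $\theta$ with $H^2\neq0$.
\end{enumerate}
\end{theorem}

Here $\ell$ is the length of the circle and $\theta$ twists the product by a flat connection. By (b), the whole family can be desingularized equivariantly. One would expect the new gluing parameters to destroy the obstructions in (c). However, some representations of $G$ do not occur among these parameters. In such a representation the resonance is the zero set of a complex-valued function of $(\ell,\theta)$. We show that this function has nonzero winding number, so its zeros cannot be perturbed away.

\subsection{Remarks and outline of the paper}

Our manifolds have $b_2^-=1$, and we do not identify their smooth structures. We do not decide whether singular points occur on $n\CP^2$, and we do not settle Singer's conjecture.

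The closest earlier construction is that of Taubes \cite{Taubes16}. He resolves $\Z_2$-quotients which contain the product of a circle and a hyperbolic knot complement, and uses \cite{AV} to study the cokernel, with the aim of overcoming it. Resolution by Eguchi--Hanson spaces goes back, in this setting, to \cite{LS}, and our gluing follows the cylindrical method of \cite{Floer,KS}. That a $3$-manifold modulo an involution with isolated fixed points can have any finitely presented fundamental group is shown in \cite{PP}. The last step of our proof is a version of the topological approach to bifurcation in \cite{Alexander,IV}.

Section \ref{secY} constructs $Y$ and $X$. Section \ref{secd} concerns the operator $\sd$, and Section \ref{secadj} computes the cohomology of \eqref{complex} on $X$. The winding number is found in Section \ref{secdeg}, and Section \ref{secglue} carries it over to $M$. The proofs are completed in Section \ref{secproof}. The Appendix contains a spectral flow computation. Numbered references to \cite{AV} are to the version of January 2012.

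\section{The cross-section}\label{secY}

Let $\Sigma$ be the compact Riemann surface of the curve
\begin{align*}
v^{25}=z(z^2-1),
\end{align*}
and let $G$ be generated by $\gamma(z,v)=(z,e^{2\pi i/25}v)$. The quotient map $z$ is totally ramified over $1,0,-1,\infty$, and unramified elsewhere. The element of $G$ which rotates the tangent plane by $2\pi/25$ is $\gamma$ at the first three points, and $\gamma^{-3}$ at the fourth. The orbifold fundamental group of $\Sigma/G$ is
\begin{align*}
\Pi=\langle x_1,x_2,x_3,x_4\mid x_i^{25}=1,\ x_1x_2x_3x_4=1\rangle .
\end{align*}
Here $x_1,x_2,x_3$ are counterclockwise loops around $1,0,-1$, based far down the negative imaginary axis.

The involution $j_0(z,v)=(-z,-v)$ commutes with $G$ and has two fixed points, which lie over $0$ and $\infty$. Let $\beta$ be the half twist about the segment $[0,1]$ which acts by
\begin{align}\label{twist}
x_1\mapsto x_1x_2x_1^{-1},\qquad x_2\mapsto x_1,\qquad x_3\mapsto x_3,\qquad x_4\mapsto x_4.
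\end{align}
We take $\beta$ to be a rigid motion near $0$ and $1$. The local monodromies at these points agree, so $\beta$ lifts to a diffeomorphism of $\Sigma$ commuting with $G$, again denoted $\beta$. Put $j_1=\beta j_0\beta^{-1}$. The involutions
\begin{align*}
(p,u)\mapsto(j_0p,-u),\qquad (p,u)\mapsto(j_1p,1-u)
\end{align*}
generate an infinite dihedral group acting on $\Sigma\times\R$. Let $Y$ be the quotient by its translation subgroup; this is the mapping torus of $j_1j_0$. The two involutions induce the same orientation-reversing involution $\iota$ of $Y$. It commutes with $G$ and has four fixed points, all of which are fixed by $G$.

\begin{proposition}\label{Yprop}
\begin{enumerate}
\item[(a)] $Y$ has a hyperbolic metric $g_Y$ invariant under $G$ and $\iota$.
\item[(b)] The space $Y/\iota$ is simply connected.
\item[(c)] $H^1(Y;\R)$ is spanned by $[du]$.
\end{enumerate}
\end{proposition}

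\begin{proof}
The map $j_1j_0=\beta\,(j_0\beta^{-1}j_0)$ covers the product of a half twist about $[0,1]$ and the opposite half twist about $[-1,0]$. This is the standard pseudo-Anosov class of the four-punctured sphere, so $j_1j_0$ is pseudo-Anosov. Hence $Y$ is hyperbolic \cite{Otal}. A smooth action of a finite group on a closed hyperbolic $3$-manifold preserves some hyperbolic metric \cite{DL}, which gives (a).

For (b), note that $Y/\iota$ is $\Sigma\times[0,\frac12]$ with its ends folded by $j_0$ and $j_1$. Since $j_i$ has fixed points, the map $\pi_1(\Sigma)\to\pi_1(\Sigma/j_i)$ is onto. If $N_i$ is its kernel, then
\begin{align*}
\pi_1(Y/\iota)=\pi_1(\Sigma)/N_0N_1.
\end{align*}
The group $N_0$ is also the kernel of the map from $\Pi$ to the orbifold fundamental group of $(\Sigma/j_0)/G$. This orbifold is a sphere with coordinate $z^2$ and three cone points of order $25$. Under $z\mapsto z^2$,
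\begin{align*}
x_1\mapsto y_4^{-1}y_2^{-1},\qquad x_2\mapsto y_2^2,\qquad x_4\mapsto y_4^2,
\end{align*}
where $y_2$ and $y_4$ are the loops around $0$ and $\infty$. Thus $x_1x_2^{13}x_4^{13}\in N_0$. By \eqref{twist}, $x_1x_2x_1^{12}x_4^{13}\in N_1$. In $\Pi/N_0N_1$ we therefore have $x_2^{12}=x_1^{12}$, and so $x_2=x_1$. The first relation then shows that $x_4$ is a power of $x_1$, and hence so is $x_3$. Thus $N_0N_1$ has index at most $25$ in $\Pi$. It is contained in $\pi_1(\Sigma)$, which has index $25$, and (b) follows.

By (b), $\iota$ acts as $-1$ on $H^1(Y;\R)$. The Lefschetz formula then reads $4=2+2b_1(Y)$, which proves (c).
\end{proof}

Choose an odd map $f:\R/\Z\to\R/\Z$ of degree one which is locally constant near $0$ and $\frac12$, and put $\alpha=d(f(u))$. This form is $G$-invariant, satisfies $\iota^*\alpha=-\alpha$, and vanishes near the fixed points of $\iota$. On $S^1=\R/\Z$, with coordinate $s$, choose an even function $\varrho\geq0$ of integral one which vanishes near $0$ and $\frac12$. For $\ell>1$ define $t\in\R/\ell\Z$ by $dt=(1+(\ell-1)\varrho)\,ds$ and $t(0)=0$. For $\lambda=(\ell,\theta)$, set
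\begin{align}\label{metric}
g_\lambda=(dt+\ell\theta\alpha)^2+g_Y
\end{align}
on $S^1\times Y$. This metric is locally isometric to the product $\R\times Y$, so it is locally conformally flat. It is invariant under $G$ and under the orientation-preserving involution $\sigma(s,y)=(-s,\iota y)$. We define
\begin{align*}
X=(S^1\times Y)/\sigma.
\end{align*}
This orbifold has eight singular points, modeled on $\R^4/\pm1$, and $g_\lambda$ does not depend on $\lambda$ near them. Its underlying space is the union of two mapping cylinders of $Y\to Y/\iota$, so it is simply connected.

\begin{definition}
Let $a\in\Z/5$. A complexified tensor $h$ on a space with a $G$-action has \emph{type $a$} if $\gamma^*h=e^{2\pi ia/5}h$.
\end{definition}

The tensors invariant under $\gamma^5$ are the sums of tensors of the five types. At a fixed point of $G$ in $X$, the group acts faithfully by rotations of one coordinate plane. The following observation will be used several times.

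\begin{lemma}\label{jets}
Let $G$ act faithfully on $\R^4$ by rotations of one plane, and let $a\neq0$. No nonzero polynomial vector field of degree at most two has type $a$, and no nonzero polynomial $2$-tensor of degree at most one has type $a$. In particular, a connected Riemannian four-orbifold on which $G$ acts isometrically with such a fixed point has no conformal Killing field of type $a$.
\end{lemma}

\begin{proof}
The circle of rotations acts on these polynomials with weights between $-3$ and $3$. If such a weight vector is invariant under $\gamma^5$, its weight is divisible by $5$ and hence is zero. For the last statement, a conformal Killing field is determined by its $2$-jet at one point.
\end{proof}

\section{Some properties of $\sd$}\label{secd}

On an oriented $3$-manifold of constant curvature $\kappa$, define
\begin{align*}
(\sd B)_{ij}=\mathrm{Sym}_{ij}\sum_{k,l}\epsilon_{ikl}(\nabla_kB_{lj}-\nabla_lB_{kj}).
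\end{align*}
A symmetric tensor is \emph{TT} if it is traceless and divergence-free. By \cite[Propositions 3.4, 4.1 and 4.2]{AV}, the operator $\sd$ is formally self-adjoint and preserves TT tensors, and the restriction $A$ of $\frac12\sd$ to TT tensors satisfies
\begin{align}\label{square}
A^2=\nabla^*\nabla+3\kappa.
\end{align}
The kernel of $A$ consists of the traceless Codazzi tensors, that is, those with $d^\nabla B=0$. These facts also hold with coefficients in a flat unitary line bundle.

Returning to our manifold $Y$, let $L_\vartheta$ be the trivial line bundle with connection $d-2\pi i\vartheta\alpha$. Let $A_\vartheta$ be the operator $A$ with coefficients in $L_\vartheta$. It is self-adjoint with discrete spectrum, and $A_{\vartheta+1}$ is conjugate to $A_\vartheta$ by the $G$-invariant function $e^{2\pi if}$.

\begin{proposition}\label{codazzi}
The kernel of $A_\vartheta$ is nonzero for only finitely many $\vartheta\in\R/\Z$, and never contains a nonzero $G$-invariant element.
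\end{proposition}

\begin{proof}
We use the link between Codazzi tensors and group cohomology found by Lafontaine \cite{Laf}. Let $V=TY\oplus\R$ be the flat bundle with fiber $\R^{3,1}$, whose connection is
\begin{align*}
\nabla_e(w,\varphi)=(\nabla_ew+\varphi e,\ d\varphi(e)+\langle e,w\rangle).
\end{align*}
If $B\in\ker A_\vartheta$, then $e\mapsto(Be,0)$ is a closed $1$-form with values in $V\otimes L_\vartheta$. If it is exact, then $B=-\nabla^2\varphi+\varphi g_Y$ for some $\varphi$. Taking the trace gives $\nabla^*\nabla\varphi+3\varphi=0$, so $B=0$. Thus $\ker A_\vartheta$ injects into $H^1(Y;V\otimes L_\vartheta)$.

The subgroup $\pi_1(\Sigma)$ is normal in $\pi_1(Y)$ and acts nontrivially on the irreducible representation $\R^{3,1}$. Hence $H^0(\Sigma;V)=0$, and $H^2(\Sigma;V)=0$ by duality. By the Wang sequence, $H^1(Y;V\otimes L_\vartheta)$ injects into an eigenspace of the monodromy on $H^1(\Sigma;V)\otimes\C$, with eigenvalue $e^{\pm2\pi i\vartheta}$. This proves the first claim.

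These injections are $G$-equivariant, and $H^*(\Sigma;V)^G=H^*(\Pi;V)$. Each $x_i$ acts as a rotation of hyperbolic space, so it fixes a $2$-plane in $\R^{3,1}$. The Euler characteristic of $H^*(\Pi;V)$ is therefore
\begin{align*}
4\,\chi(S^2\setminus\{4\text{ points}\})+4\cdot2=0.
\end{align*}
Since the groups in degrees $0$ and $2$ vanish, so does $H^1(\Pi;V)$.
\end{proof}

\begin{proposition}\label{flow}
As $\vartheta$ increases by $1$, the spectral flow of $A_\vartheta$ is $\pm4$ on tensors of type $1$, and $0$ on tensors of type $2$.
\end{proposition}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

\section{The adjoint of $\D$}\label{secadj}

On a cylinder $dt^2+g_Y$, the map $\omega\mapsto dt\wedge\omega-*\omega$ identifies $T^*Y$ with $\Lambda^2_-$, and hence $S^2_0(T^*Y)$ with $S^2_0(\Lambda^2_-)$. We need two consequences of the formulas for $\D$ and $\D^*$ in \cite[Theorem 3.3 and Proposition 5.1]{AV}, which are valid when $Y$ has constant curvature $\kappa$. First, if $\D^*Z=0$, then the divergence $\eta=\delta_YZ$ satisfies
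\begin{align}\label{eta}
\delta_Y\eta=0,\qquad \partial_t\eta+*d\eta=0.
\end{align}
Second, if $B$ is a $t$-dependent TT tensor on $Y$, then by \eqref{square},
\begin{align}\label{TT}
\D B=-\tfrac12\big((\partial_t-A)^2-\kappa\big)B,\qquad
\D^*B=-\tfrac12\big((\partial_t+A)^2-\kappa\big)B.
\end{align}

\begin{lemma}\label{modes}
Let $Y$ be closed, and let $Z=e^{i\xi t}B$ solve $\D^*Z=0$, where $\xi\in\R$ and $B$ has coefficients in a flat unitary line bundle on $Y$. Then $\delta_YB$ is harmonic, and it vanishes if $\xi\neq0$. Suppose that $\delta_YB=0$ and $B\neq0$. Then $\kappa\neq1$, and if $\kappa=-1$, then $\xi=\pm1$ and $AB=0$.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{eta}, because $*d$ is formally self-adjoint. If $B$ is TT, then \eqref{TT} gives
\begin{align*}
(A+i\xi-\sqrt\kappa)(A+i\xi+\sqrt\kappa)B=0.
\end{align*}
For $\kappa=1$ both factors are injective, since $A$ is self-adjoint and $A^2\geq3$. For $\kappa=-1$ they are $A+i(\xi\mp1)$, and the claim follows.
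\end{proof}

Tensors on $X$ are $\sigma$-invariant tensors on $S^1\times Y$, which we expand in Fourier modes $e^{2\pi imt/\ell}$. For the metric \eqref{metric}, the coefficient of the $m$th mode takes values in $L_{m\theta}$, and $\xi=2\pi m/\ell$. The involution $\sigma$ exchanges the modes $m$ and $-m$. It acts on $\Lambda^2_-\cong T^*Y$ as $-\iota^*$, and therefore on $S^2_0(\Lambda^2_-)$ as $\iota^*$.

\begin{proposition}\label{H2}
For $(X,g_\lambda)$, we have $H^2=0$ if $\ell\notin2\pi\Z$. If $\ell=2\pi j$, then $H^2$ consists of TT tensors in the modes $\pm j$, and $H^2\otimes\C\cong\ker A_{j\theta}$ as a representation of $G$.
\end{proposition}

\begin{proof}
Let $\D^*Z=0$. The divergence of the zero mode of $Z$ is an $\iota$-invariant harmonic $1$-form, so it vanishes by Proposition \ref{Yprop}. Now apply Lemma \ref{modes} to each mode. The converse is clear from \eqref{TT}.
\end{proof}

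\begin{proposition}\label{H1}
If $\ell\notin2\pi\Z$, then $G$ acts trivially on $H^1$.
\end{proposition}

\begin{proof}
It suffices to work on $S^1\times Y$. The functional $\int|W^+|^2-|W^-|^2$ is constant, so its second variation at $g_\lambda$ gives $\|(W^+)'h\|_{L^2}=\|\D h\|_{L^2}$. Hence an element of $\ker\D$ is annihilated by the full linearized Weyl tensor, and is locally in the image of $\K$ \cite{GG}. This embeds $H^1$ equivariantly in the first cohomology of the sheaf of conformal Killing fields. That sheaf is the local system
\begin{align*}
\mathfrak{so}(5,1)=\mathfrak{so}(3,1)\oplus\R\,\partial_t\oplus(V\otimes\R^2).
\end{align*}
The first summand has no cohomology in degrees $0$ and $1$, by Weil's rigidity theorem \cite{Weil} and the K\"unneth formula. The loop $S^1$ is central and acts on the last summand by a rotation through $\ell$, so that summand has no cohomology. What remains is $H^1(S^1\times Y;\R)$, on which $G$ acts trivially by Proposition \ref{Yprop}(c).
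\end{proof}

\section{The degree of the complex}\label{secdeg}

Let $\Omega$ be a closed rectangle, and let $F_\lambda$, $\lambda\in\Omega$, be a continuous family of complex-linear Fredholm operators which are invertible on $\partial\Omega$. Choose a map $\phi$ from some $\C^r$ to the target, such that $F_\lambda+\phi$ is onto for all $\lambda$. The kernels form a vector bundle of rank $r$ over $\Omega$, which is trivial. Hence there are continuously varying maps $\psi_\lambda$ to $\C^r$ such that the \emph{bordered operator}
\begin{align}\label{bordered}
\widehat F_\lambda(h,b)=(F_\lambda h+\phi b,\ \psi_\lambda h)
\end{align}
is invertible. Define $Q_\lambda\in\mathrm{End}(\C^r)$ by $Q_\lambda c=b$, where $\widehat F_\lambda(h,b)=(0,c)$. Then $F_\lambda$ is invertible if and only if $Q_\lambda$ is.

The \emph{degree} of the family is the winding number of $\det Q_\lambda$ around $\partial\Omega$. Up to sign, this is the first Chern number of the index bundle relative to $\partial\Omega$. It is thus independent of the choices, additive under direct sums and compositions, and zero for families which are everywhere invertible.

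Fix $j\geq1$. By Proposition \ref{codazzi}, we may choose $\theta_j$ with $\ker A_{j\theta_j}=0$. From now on,
\begin{align*}
\Omega=[2\pi j-1,\,2\pi j+1]\times[\theta_j,\,\theta_j+1/j].
\end{align*}
For $a\neq0$, let
\begin{align}\label{Ca}
C^0_a\overset{\K}{\longrightarrow}C^1_a\overset{\D}{\longrightarrow}C^2_a
\end{align}
be the part of type $a$ of \eqref{complex}, completed in $W^{3,2}$, $W^{2,2}$ and $L^2$ respectively. When the metric varies, we identify the bundles by the canonical symmetric isometries of the tangent bundle. By Lemma \ref{jets}, $\K$ is injective on $C^0_a$. By the degree of \eqref{Ca} we mean that of $\D:C^1_a/\K C^0_a\to C^2_a$.

\begin{proposition}\label{degree}
On $(X,g_\lambda)$, the complex \eqref{Ca} is exact for $\lambda\in\partial\Omega$. Its degree is $d_1=\pm4$ for $a=1$, and $d_2=0$ for $a=2$.
\end{proposition}

\begin{proof}
For $\ell\neq2\pi j$ the complex is exact by Propositions \ref{H2} and \ref{H1}, so its index is zero throughout $\Omega$. By Proposition \ref{H2} it is then also exact on the rest of $\partial\Omega$.

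TT tensors on $Y$ are orthogonal to the image of $\K$, and by \eqref{TT} they are preserved by $\D$ and $\D^*$. Hence the TT tensors in the modes $\pm j$ form a direct summand of the complex. This summand depends continuously on $\lambda$. The complementary summand has no cohomology in degree $0$, and none in degree $2$ by Proposition \ref{H2}. Its index is zero, as one sees at any point with $\ell\neq2\pi j$. It is therefore exact for all $\lambda$, and contributes nothing to the degree.

A $\sigma$-invariant tensor in the modes $\pm j$ is determined by its $j$th mode. There \eqref{TT} gives
\begin{align*}
\D=-\tfrac12\big(A_{j\theta}-i(\xi+1)\big)\big(A_{j\theta}-i(\xi-1)\big),\qquad \xi=2\pi j/\ell.
\end{align*}
The first factor is invertible. To find the degree of the second, note that $\xi-1$ changes sign monotonically across $\Omega$. A real eigenvalue $\mu(\theta)$ of $A_{j\theta}$ contributes the winding number of $\mu(\theta)-i(\xi-1)$, which up to an overall sign counts the crossings of $\mu$ through zero. The degree is thus plus or minus the spectral flow of $A_\vartheta$ over one period. Now apply Proposition \ref{flow}.
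\end{proof}

\section{The gluing problem}\label{secglue}

Fix $n\geq9$. Mark the eight singular points of $X$, and also $n-9$ smooth fixed points of $G$ in the region where $g_\lambda$ is independent of $\lambda$.

Let $\widehat E$ be the orbifold conformal compactification of the Eguchi--Hanson space, oriented so that it is self-dual. It has one singular point, modeled on $\R^4/\pm1$. We use the known fact that
\begin{align}\label{rigid}
H^1=H^2=0\quad\text{for }\widehat E\text{ and for }\CP^2.
\end{align}
For $\CP^2$ see \cite{DF}. For $\widehat E$, the vanishing of $H^2$ is in \cite{LM}. The orbifold index theorem \cite{Via} gives $\dim H^0-\dim H^1+\dim H^2=4$, and $H^0=\mathfrak u(2)$, so $H^1=0$.

Let $N$ be the disjoint union of eight copies of $\widehat E$, marked at their singular points, and $n-9$ copies of $\CP^2$, each marked at one point. Each component has a circle of isometries which rotates one plane at the marked point and fixes the orthogonal plane. Using these circles, let $G$ act on $N$ so as to match its action at the corresponding marked points of $X$.

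Remove the marked points, and rescale by a $G$-invariant conformal factor which equals $\rho^{-2}$ near each of them, where $\rho$ is the distance to the point. This gives complete manifolds $X^\circ$ and $N^\circ$. Their ends are asymptotic to cylinders over $S^3$ or $\mathbb{RP}^3$, with error $O(e^{-2\zeta})$ in all derivatives, where $\zeta=-\log\rho$. We translate $\zeta$ so that the ends begin at $\zeta=0$. On these manifolds we use unweighted Sobolev spaces and the operators
\begin{align*}
P=\D\D^*,\qquad F=(\D,\K^*):W^{2,2}\to L^2\oplus W^{1,2}.
\end{align*}

\subsection{The pieces}

\begin{lemma}\label{Plemma}
The operator $P:W^{12,2}\to W^{8,2}$ is invertible on $N^\circ$. On $X^\circ$ it is invertible on $G$-invariant sections for all $\lambda\in\Omega$, and on all sections if $\ell\neq2\pi j$.
\end{lemma}

\begin{proof}
The operator $P$ is elliptic and formally self-adjoint. By Lemma \ref{modes} with $\kappa=1$, it has no purely imaginary indicial roots; this is a special case of \cite[Theorem 1.4]{AV}. It is therefore Fredholm \cite{LMc}, with index zero. An element $Z$ of the kernel lies in $L^2$ and satisfies $\D^*Z=0$. Both conditions are conformally invariant. Points have zero $W^{2,2}$-capacity in dimension four, so $Z$ is a weak solution on the compact orbifold, and is hence smooth. The lemma now follows from \eqref{rigid} and Propositions \ref{codazzi} and \ref{H2}.
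\end{proof}

\begin{lemma}\label{Flemma}
On sections of type $a\neq0$, the operator $F$ is invertible on $N^\circ$. On $X^\circ$ it is Fredholm, invertible for $\lambda\in\partial\Omega$, and for $a=1,2$ it has degree $d_a$.
\end{lemma}

\begin{proof}
Regard $\K$ as a map from vector fields to traceless symmetric endomorphisms, and $W^-$ as a $(1,3)$-tensor. Then \eqref{complex} depends only on the conformal class. We claim that the Hilbert spaces $C^i_a$ are the same for the compact orbifold and for its cylindrical version.

For $C^2_a$ this is the conformal invariance of the $L^2$ norm. Let $w$ be a vector field of type $a$ and put $k=3$, or let $w$ be an endomorphism field of type $a$ and put $k=2$. Work in normal coordinates on a dyadic annulus $U$ around a marked point. By Lemma \ref{jets}, $w$ is orthogonal in $L^2(U)$ to the polynomial fields of degree less than $k$. The Poincar\'e inequality gives
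\begin{align*}
\sum_{i\leq k}\int_U\rho^{2(i-k)}|\partial^iw|^2\,dx\leq C\int_U|\partial^kw|^2\,dx,
\end{align*}
with $C$ independent of the scale. The left side is equivalent to the squared cylindrical $W^{k,2}$ norm on $U$. Summing over the annuli shows that the orbifold norm controls the cylindrical norm. Conversely, the cylindrical norm controls the orbifold norm, and compactly supported sections are dense in the cylindrical space. This proves the claim.

In particular, $\K:C^0_a\to C^1_a$ is bounded below. It follows that $\K^*\K$ is invertible on type $a$ for the cylindrical metric. Otherwise the spectral theorem would give vector fields $w_i$ of unit $L^2$ norm, bounded in every $W^{k,2}$, with $\K w_i\to0$ in $L^2$. By interpolation $\K w_i\to0$ in $W^{2,2}$, a contradiction.

Thus $C^1_a=\ker\K^*\oplus\K C^0_a$, and $F$ is the direct sum of an isomorphism and the map $\D:C^1_a/\K C^0_a\to C^2_a$. Now use \eqref{rigid} and Proposition \ref{degree}.
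\end{proof}

For $a=1,2$, choose a bordered operator $\widehat F_a$ on $X^\circ$ as in \eqref{bordered}, with matrix $Q_a$ of size $r_a$. Invertibility is an open condition and $\Omega$ is compact. We may therefore assume that $\phi$ and $\psi_\lambda$ are given by smooth sections supported in a fixed compact set.

\subsection{The glued metrics}

For large $T$, join each end of $X^\circ$ to the corresponding end of $N^\circ$ by $\zeta_N=2T-\zeta_X$. We identify the cross-sections by a $G$-equivariant isometry, composing if necessary with a reflection of the fixed plane so that the orientations match. This gives a closed oriented $G$-manifold $M$, whose diffeomorphism type does not depend on $T$ or $j$.

Let $\mu_X+\mu_N=1$ be a partition of unity, with transition in the region $|\zeta_X-T|\leq1$ and depending only on $\zeta_X$ there. Use it to interpolate between the metrics of $X^\circ$ and $N^\circ$. The resulting metrics $g_{\lambda,T}$ have uniformly bounded geometry. The tensor $W^-(g_{\lambda,T})$ is supported in the transition region and is $O(e^{-2T})$ in all derivatives. For these metrics, $\D$ denotes the linearization of $W^-$ under the bundle identifications of Section \ref{secdeg}. The maps $\phi$ and $\psi_\lambda$ make sense on $M$, so $\widehat F_a$ is defined there.

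\begin{lemma}\label{patch}
For large $T$, the operator $P$ on $G$-invariant sections, and the operators $\widehat F_1$ and $\widehat F_2$, are invertible on $(M,g_{\lambda,T})$. The inverses are bounded independently of $\lambda\in\Omega$ and $T$. The matrices associated with $\widehat F_a$ on $M$ equal $Q_a+O(1/T)$.
\end{lemma}

\begin{proof}
Let $L$ be one of these operators, and let $L_X$ and $L_N$ be its invertible counterparts on $X^\circ$ and $N^\circ$. In the bordered case, $L_N=F$. Choose invariant cutoff functions $\nu_X,\nu_N$, equal to $1$ on the supports of $\mu_X,\mu_N$, with all derivatives $O(1/T)$, and supported in $\zeta_X\leq3T/2$ and $\zeta_N\leq3T/2$ respectively. Let $\mu_X,\nu_X$ act as the identity on $\C^{r_a}$, and let $\mu_N,\nu_N$ act as zero.

The commutators of $L$ with $\nu_X$ and $\nu_N$ are $O(1/T)$. On the support of $\nu_X$ we have $L-L_X=O(e^{-T})$, and likewise for $N$. Hence
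\begin{align*}
\nu_XL_X^{-1}\mu_X+\nu_NL_N^{-1}\mu_N
\quad\text{and}\quad
\mu_XL_X^{-1}\nu_X+\mu_NL_N^{-1}\nu_N
\end{align*}
are respectively right and left inverses of $L$, up to errors of norm $O(1/T)$. All the claims follow from the Neumann series.
\end{proof}

\begin{proposition}\label{family}
For large $T$, there is a continuous family $\tilde g_\lambda$, $\lambda\in\Omega$, of smooth $G$-invariant self-dual metrics on $M$ with the following properties.
\begin{enumerate}
\item[(a)] $P$ is invertible on $G$-invariant sections.
\item[(b)] $\widehat F_1$ and $\widehat F_2$ are invertible. Their matrices $\widetilde Q_a$ are invertible on $\partial\Omega$, and $\det\widetilde Q_a$ has winding number $d_a$.
\item[(c)] The Yamabe constant of $\tilde g_\lambda$ is at most $-5\sqrt{\ell\,\mathrm{Vol}(Y)/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We look for $\tilde g_\lambda=g_{\lambda,T}+\D^*Z$, with $Z\in W^{12,2}$ invariant. The equation is
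\begin{align*}
W^-(g_{\lambda,T})+PZ+\mathcal Q(Z)=0.
\end{align*}
By bounded geometry, and since $W^{8,2}$ is an algebra, the remainder satisfies
\begin{align*}
\|\mathcal Q(Z)-\mathcal Q(Z')\|_{W^{8,2}}\leq C\big(\|Z\|_{W^{12,2}}+\|Z'\|_{W^{12,2}}\big)\|Z-Z'\|_{W^{12,2}}
\end{align*}
for small $Z,Z'$, with $C$ independent of $T$. Lemma \ref{patch} and the contraction mapping principle give a solution of norm $O(e^{-2T})$, depending continuously on $\lambda$. The equation is elliptic, so the solution is smooth and the dependence is continuous in $C^\infty$.

The operators $P$ and $\widehat F_a$ for $\tilde g_\lambda$ differ from those for $g_{\lambda,T}$ by $O(e^{-2T})$. Thus (a) and (b) follow from Lemmas \ref{Flemma} and \ref{patch}.

The metric $g_\lambda$ on $X$ has scalar curvature $-6$ and volume $\ell\,\mathrm{Vol}(Y)/2$. The Yamabe quotient of the constant function is therefore $-6\sqrt{\ell\,\mathrm{Vol}(Y)/2}$. The constant can be approximated in $W^{1,2}$ by functions with compact support in $X^\circ$. On that support $\tilde g_\lambda$ converges in $C^2$ to a metric conformal to $g_\lambda$ as $T\to\infty$, which proves (c).
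\end{proof}

\begin{remark}\label{unob}
If $\ell=2\pi j\pm1$, then Lemma \ref{Plemma} allows the same argument to be applied to $P$ on all sections. The metrics $\tilde g_\lambda$ on these two sides of $\Omega$ therefore have $H^2=0$.
\end{remark}

\section{Completion of proofs}\label{secproof}

\begin{proof}[Proof of Theorem \ref{orb}]
Parts (a) and (b) follow from Propositions \ref{H2} and \ref{codazzi}. By Proposition \ref{flow}, some $A_\vartheta$ has a kernel, and (c) follows from Proposition \ref{H2}.
\end{proof}

Fix $T$ as in Proposition \ref{family}. Let $\mathcal H$ be the space of real tensors on $M$, of a given kind, which are invariant under $\gamma^5$ and have no $G$-invariant part. Such a tensor is determined by its components of types $1$ and $2$. We next show that a branch of solutions leaves the family $\tilde g_\lambda$ in the direction of $\mathcal H$.

\begin{proposition}\label{branch}
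There are $\lambda_i\in\Omega$ and symmetric tensors $h_i\to0$ in $W^{10,2}$ such that $\tilde g_{\lambda_i}+h_i$ is self-dual. Moreover, $h_i$ is the sum of a $G$-invariant tensor and a nonzero tensor $h_i'\in\mathcal H$ which is traceless and divergence-free with respect to $\tilde g_{\lambda_i}$.
\end{proposition}

\begin{proof}
Put $r=r_1+r_2$, and let $\gamma$ act on $\C^r=\C^{r_1}\oplus\C^{r_2}$ by $(e^{2\pi i/5},e^{4\pi i/5})$. Given $\lambda\in\Omega$ and a small $c\in\C^r$, consider the system
\begin{align*}
\big(W^-(\tilde g_\lambda+\D^*Z+h'),\ \K^*h'\big)+\phi b=0,\qquad \psi_\lambda h'=c.
\end{align*}
The unknowns are an invariant section $Z\in W^{12,2}$, a traceless tensor $h'\in\mathcal H$ of class $W^{10,2}$, and $b\in\C^r$. The linearization at zero is $P\oplus\widehat F_1\oplus\widehat F_2$. This is invertible by Proposition \ref{family} and elliptic regularity. The implicit function theorem gives a unique small solution, which is continuous in $(\lambda,c)$ and equivariant in $c$. It satisfies
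\begin{align*}
b(\lambda,c)=(\widetilde Q_1\oplus\widetilde Q_2)\,c+O(|c|^2).
\end{align*}
If $b=0$ and $c\neq0$, we obtain a self-dual metric of the required form. It therefore suffices to show that $b$ has a zero on $\Omega\times\{|c|=\epsilon\}$ for every small $\epsilon>0$.

Suppose not. The group $G/\langle\gamma^5\rangle=\Z/5$ acts freely on the sphere $|c|=\epsilon$, with quotient a lens space $\mathcal L$ of dimension $2r-1$. Let $J$ be the flat line bundle on $\mathcal L$ associated with the character $\gamma\mapsto e^{2\pi i/5}$. Form $S^2$ from $\Omega$ and a second disc, and let $\mathcal E_a$ be the bundle on $S^2$ with clutching function $\widetilde Q_a$.

Over $\partial\Omega$, the map $b$ is equivariantly homotopic to its linear part through nowhere vanishing maps. Using $b$ over $\Omega$, this homotopy on a collar, and the identity map $c\mapsto c$ over the second disc, we obtain a nowhere vanishing section of
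\begin{align*}
(\mathcal E_1\otimes J)\oplus(\mathcal E_2\otimes J^2)\longrightarrow S^2\times\mathcal L.
\end{align*}
Let $e=c_1(J)$, and let $\omega$ generate $H^2(S^2;\Z)$. Since $d_2=0$ and $e^r=0$, the top Chern class of this bundle is
\begin{align*}
(e^{r_1}\pm d_1\,\omega\,e^{r_1-1})(2e)^{r_2}=\pm2^{r_2}d_1\,\omega\,e^{r-1}.
\end{align*}
The class $e^{r-1}$ generates $H^{2r-2}(\mathcal L;\Z)$, which is $\Z/5$ if $r>1$ and $\Z$ if $r=1$. As $d_1=\pm4$, the top Chern class is nonzero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first identify $M$ up to homeomorphism. Let $n=9$. Then $M$ is obtained from $X$ by replacing eight cones on $\mathbb{RP}^3$ by disc bundles over $S^2$ of Euler number $2$. Both the cones and the disc bundles are simply connected, so $M$ is simply connected. Its Euler characteristic is $(0-8)/2+8\cdot2=12$. The orbifold $X$ has the orientation-reversing diffeomorphism $s\mapsto-s$, so $\tau(M)=8$ by Novikov additivity. By Rokhlin's theorem the intersection form is odd. By Freedman's theorem \cite{Fre}, $M$ is homeomorphic to $9\CP^2\#\overline{\CP}{}^2$. For general $n$ we have taken the connected sum with $n-9$ further copies of $\CP^2$.

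We claim that some $\tilde g_\lambda$, $\lambda\in\Omega$, is a singular point. Suppose that all of them are regular. Let $\mathcal T_\lambda$ be the intersection of $\mathcal H$ with the tangent space to $\M$ at $\tilde g_\lambda$. Let $\pi_\lambda$ be the projection of $\mathcal H$ onto the traceless divergence-free tensors of $\tilde g_\lambda$. Its kernel consists of the infinitesimal diffeomorphisms and conformal changes in $\mathcal H$. By Lemma \ref{jets}, $\K^*\K$ is invertible on vector fields of nonzero type. Hence $\pi_\lambda$ is bounded on $W^{10,2}$ and continuous in $\lambda$.

We have $\ker\pi_\lambda\subset\mathcal T_\lambda$, and the quotient embeds in the finite-dimensional space $H^1$. Both subspaces vary continuously, so the dimension of the quotient is constant on $\Omega$. It is zero on $\partial\Omega$, where $F$ is invertible on types $1$ and $2$. Therefore
\begin{align}\label{tangent}
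\mathcal T_\lambda=\ker\pi_\lambda\quad\text{for all }\lambda\in\Omega.
\end{align}

Now take $\lambda_i$ and $h_i$ from Proposition \ref{branch}, and pass to a subsequence with $\lambda_i\to\lambda$. The metrics $\tilde g_{\lambda_i}+h_i$ and their pullbacks by $\gamma$ lie in $\M$ and converge to $\tilde g_\lambda$. Their differences are
\begin{align*}
k_i=(1-\gamma^*)h_i'\in\mathcal H,\qquad k_i\neq0,\qquad \pi_{\lambda_i}k_i=k_i.
\end{align*}
Since $\M$ is a $C^1$ submanifold near $\tilde g_\lambda$, the distance from the secant $k_i$ to the tangent space at $\tilde g_\lambda$ is $o(\|k_i\|)$. That tangent space is $G$-invariant, so the same holds for the distance to $\mathcal T_\lambda$. By \eqref{tangent},
\begin{align*}
\|k_i\|=\|\pi_{\lambda_i}k_i\|\leq\|\pi_\lambda k_i\|+o(\|k_i\|)=o(\|k_i\|).
\end{align*}
This contradiction proves the claim.

For each $j$, let $g_j$ be a singular point found in this way. The manifold $M$ does not depend on $j$, and $\ell\geq2\pi j-1$ on $\Omega$. The Yamabe constants tend to $-\infty$ by Proposition \ref{family}(c).
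\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that the Kuranishi map $\Phi$ of $g=g_j$ vanishes identically. Then there is a smooth family $g(v)$ of smooth self-dual metrics, parametrized by small $v\in H^1$, whose derivative at $0$ is the identity of $H^1$.

Let $\mathcal N$ be the set of metrics near $g$ for which the projection of $W^-$ onto the image of $\D$ vanishes. By the implicit function theorem, $\mathcal N$ is a submanifold containing a neighborhood of $g$ in $\M$. Its tangent space at $g$ is the kernel of $(W^-)'_g$. Consider the map $(\varphi,\Psi,v)\mapsto e^\varphi\Psi^*g(v)$, where $\varphi$ is a function of class $W^{10,2}$ and $\Psi$ is a diffeomorphism of class $W^{11,2}$. It is smooth, takes values in $\M$, and is a submersion to $\mathcal N$ at $(0,\mathrm{id},0)$. Hence $\M=\mathcal N$ near $g$, contrary to Theorem \ref{main}.

Thus the analytic map $\Phi$ has a nonzero homogeneous term of lowest order. A vector $v$ on which this term does not vanish cannot be tangent to a curve in $\Phi^{-1}(0)$.

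The twistor space is an $S^2$-bundle over $M$, so it is simply connected. Its infinitesimal deformations form the complexification of $H^1$, and the real points of its Kuranishi space are twistor spaces of self-dual metrics \cite{DF}. If that Kuranishi space were smooth, every $v\in H^1$ would be tangent to a curve of self-dual metrics.
\end{proof}

\appendix
\section{The spectral flow of $\sd$}\label{app}

\begin{proof}[Proof of Proposition \ref{flow}]
We first replace $A_\vartheta$ by an elliptic operator. Let $\K_Y$ be the conformal Killing operator of $Y$. On sections of $(S^2_0(T^*Y)\oplus T^*Y)\otimes L_\vartheta$, consider the formally self-adjoint operator
\begin{align*}
\mathbb D_\vartheta(B,\omega)=\big(\tfrac12\sd B+\K_Y\omega,\ \K_Y^*B\big).
\end{align*}
It preserves the TT tensors, on which it equals $A_\vartheta$. It also preserves their orthogonal complement, which consists of the pairs $(\K_Y\omega',\omega)$. Since the Ricci curvature is negative, $\K_Y$ is injective by the Bochner formula. It follows that $\mathbb D_\vartheta$ has no kernel on the complement. Hence $\mathbb D_\vartheta$ and $A_\vartheta$ have the same spectral flow on each type.

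Decompose the fiber into weight spaces for the rotations about a unit covector. The weights $\pm2$ occur once, and the symbol is nonzero on them, with opposite signs. Each of the weights $0,\pm1$ occurs once in $S^2_0$ and once in $T^*Y$. On these spaces the symbol is a $2\times2$ Hermitian matrix of negative determinant. Thus $\mathbb D_\vartheta$ is elliptic, and the positive eigenspace of its symbol has weights $1,0,-1$ and one of $\pm2$.

The Dirac operator twisted by the spin $\frac32$ representation acts on the same bundle. For a suitable choice of its sign, it has the same weights on the positive eigenspace of its symbol. Invertible Hermitian matrices of a given signature form a connected set. The two symbols are therefore homotopic through $SO(3)$-equivariant self-adjoint elliptic symbols.

By \cite{APS}, the spectral flow, regarded as a virtual representation of $G$, is thus plus or minus the index of a twisted Dirac operator on $Y\times S^1$. The twisting bundle is the spin $\frac32$ bundle of $Y$ tensored with a line bundle whose first Chern class is $\pm[\alpha\wedge d\vartheta]$.

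We apply the fixed point formula \cite{AS}. The ordinary index is zero, since all characteristic forms other than $\alpha\wedge d\vartheta$ are pulled back from $Y$ and have degree divisible by four. A nontrivial element of $G$ fixes the tori $C\times S^1$, where $C$ runs over the circles swept out by the four ramification points $p\in\Sigma$. The normal bundles are flat. On $C\times S^1$ the line bundle has degree equal to the number of points of $C\cap\Sigma$, up to a common sign. If the element rotates $T_p\Sigma$ by $\varphi_p$, its trace on the index is, up to an overall sign,
\begin{align*}
\sum_p\frac{2\cos(3\varphi_p/2)+2\cos(\varphi_p/2)}{2i\sin(\varphi_p/2)}=-2i\sum_p\cos\varphi_p\,\cot(\varphi_p/2).
\end{align*}

Define $w_p\in\{5,10,15,20\}$ by requiring that the element which rotates $T_p\Sigma$ by $2\pi/25$ act on tensors of type $a$ by $e^{2\pi iw_p/25}$. We average the trace against this character, using $2\cos\varphi\sin w\varphi=\sin(w+1)\varphi+\sin(w-1)\varphi$ and
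\begin{align*}
\frac1{25}\sum_{m=1}^{24}\cot\frac{\pi m}{25}\,\sin\frac{2\pi mw}{25}=1-\frac{2w}{25},\qquad 0<w<25.
\end{align*}
The spectral flow on type $a$ is then
\begin{align*}
\pm\sum_p\Big(2-\frac{4w_p}{25}\Big).
\end{align*}
The relevant element is $\gamma$ at three of the points and $\gamma^{-3}$ at the fourth. For $a=1$ the numbers $w_p$ are $5,5,5,10$, and the sum is $8-4=4$. For $a=2$ they are $10,10,10,20$, and the sum is $8-8=0$.
\end{proof}

\end{document}
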